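\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}

\title[Cycles near a three dimensional Hopf singularity]{A short proof of the structure theorem for cycles near a three dimensional Hopf singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a real analytic vector field with an isolated singular point at $0\in\R^3$, two of whose eigenvalues are purely imaginary and non-zero. Corral, Mart\'in Vega and Sanz S\'anchez proved that its small cycles, when there are any, fill finitely many subanalytic surfaces. We give a short proof, which consists of a Lyapunov--Schmidt reduction and an index argument in a half-plane. It uses neither formal normal forms nor blowing-ups. It also shows that, in suitable analytic coordinates, all small cycles are round circles about a common axis.
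\end{abstract}

\maketitle

\section{Introduction and statements}

Dulac's problem asks whether infinitely many limit cycles of a real analytic vector field can shrink to a singular point. Here a \emph{cycle} is the orbit of a non-constant periodic solution, and it is a \emph{limit cycle} when it is isolated among cycles. For the plane, we refer to the work of Dulac \cite{Dul}, \'Ecalle \cite{Eca} and Ilyashenko \cite{Ily}.

One planar case is elementary. If the eigenvalues are $\pm bi\neq0$, the return map to a segment issuing from the singular point is analytic, and all its periodic points are fixed. Two obstacles appear when a third dimension is added. The formal invariant curve around which the trajectories turn may diverge, so that no analytic return map is at hand. Moreover, a cycle might close up only after a large number of turns. Corral, Mart\'in Vega and Sanz S\'anchez \cite{CMS} overcame both obstacles, and the purpose of this paper is to give a short proof of their theorem.

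We keep their notation. Let $\mathcal H^3$ be the set of germs $\xi$ of real analytic vector fields at $0\in\R^3$ such that $\xi(0)=0$ and
$$
\mathrm{Spec}(D\xi(0))=\{\pm bi,c\},\qquad b,c\in\R,\quad b\ne0 .
$$
The \emph{cycle-locus} $\CC_U(\xi)$ is the union of those cycles of a representative of $\xi$ that lie entirely in the open set $U$.

\begin{theorem}[Structure of the cycle-locus \cite{CMS}]\label{th:main}
If $0$ is an isolated singular point of $\xi\in\mathcal H^3$, then it has an open neighborhood $U$ for which one, and only one, of the following statements is true.
\begin{enumerate}[(i)]
\item $\CC_U(\xi)=\emptyset$.
\item There are $r\geq1$ pairwise disjoint, connected, regular analytic surfaces $S_1,\dots,S_r$ in $U\setminus\{0\}$, each invariant under $\xi$, subanalytic in $U$ and with $\overline{S_j}\cap U=S_j\cup\{0\}$, such that
$$
\CC_V(\xi)=(S_1\cup\dots\cup S_r)\cap V
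$$
for all $V\subset U$ in a basis of neighborhoods of $0$.
\end{enumerate}
\end{theorem}

This answers Dulac's problem for such singularities.

\begin{corollary}[\cite{CMS}]\label{cor:Dulac}
Under the same hypothesis, some neighborhood of $0$ contains no limit cycle of $\xi$.
\end{corollary}

We obtain both results from a more precise one. Write $p=(w,z)\in\mathbb C\times\R=\R^3$, where $w=x+iy$. Let $R_\theta(w,z)=(e^{i\theta}w,z)$ be the rotations about the axis $L=\{w=0\}$, and let $B_\varepsilon$ be the open Euclidean ball of center $0$ and radius $\varepsilon$. A \emph{parallel} is a circle $\{R_\theta p:\theta\in\R\}$ with $p\notin L$.

\begin{theorem}\label{th:round}
Let $\xi\in\mathcal H^3$, with isolated singularity or not. For every small $\varepsilon>0$, there are an analytic diffeomorphism $H:B_\varepsilon\to U$ with $H(0)=0$ and a rotation-invariant analytic subset $Z\subset B_\varepsilon$ with the following properties. The cycles of $H^*\xi$ in $B_\varepsilon$ are exactly the parallels contained in $Z$, and its singular points are exactly the points of $Z\cap L$.
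\end{theorem}

\begin{example}
Let $g$ be a convergent series in two variables with $g(0,0)=0$ and $g(0,z)\not\equiv0$, and put
$$
\xi=-y\frac{\partial}{\partial x}+x\frac{\partial}{\partial y}+g(x^2+y^2,z)\frac{\partial}{\partial z}.
$$
Along a trajectory, $x^2+y^2$ is constant and $z$ is monotonic. Hence we may take $H=\Id$ and $Z=\{g(x^2+y^2,z)=0\}$. The choice $g(s,z)=\prod_{j=1}^r(z-js)$ gives $r$ paraboloids, and $g(s,z)=z^3-s$ gives a surface with a cusp at the origin.
\end{example}

For $c\neq0$, Theorem~\ref{th:main} goes back to Aulbach \cite{Aul}. For $c=0$, Dumortier \cite{Dum} described the local dynamics under \L ojasiewicz-type conditions that rule out cycles. The proof of the general case in \cite{CMS} resolves the singularities of a formal normal form, transfers the blowing-ups to analytic approximations by jet estimates, and then studies each type of final singularity, with return maps in conic neighborhoods of formal invariant surfaces. The subject is pursued in the thesis of Mart\'in Vega \cite{MV}, along with the sectorial decomposition of plane diffeomorphisms tangent to the identity.

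Our tools are classical. Proposition~\ref{prop:reduction} is the Lyapunov--Schmidt reduction for periodic solutions, essentially in the form given to it by Moser \cite{Mos}; we prove it in full. Its usual role is to find the cycles whose period is close to $2\pi/|b|$. The idea of using the reduction as a change of variables, in order to control the other trajectories too, is found in de Oliveira and Hale \cite{OH} for a scalar reduced equation. Lemma~\ref{lem:index} is a variant of Poincar\'e's theorem that a planar cycle surrounds a singular point, and it plays the part that Brouwer's lemma \cite{Bro} plays for periodic points of plane homeomorphisms. What we add is the observation that these tools together exclude all other small cycles, whatever their period.

\medskip

The plan is as follows. In section~\ref{sec:reduction}, we construct the coordinates $H$ and an analytic vector field of revolution $N$, tangent to the planes through $L$. Where $N$ vanishes, $H^*\xi$ moves points along parallels. Everywhere else, $H^*\xi$ makes an acute angle with $N$.

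In section~\ref{sec:index}, we show that every small cycle lies in $Z=\{N=0\}$. Otherwise, its projection to a half-plane bounded by $L$ would surround a zero of $N$. This is impossible, because every such zero is joined to the origin by a curve of zeros.

In section~\ref{sec:proof}, we deduce the statements above. The cases $c=0$ and $c\ne0$ are treated together.

\medskip

Apart from the Jordan curve theorem, we rely only on the following standard facts.
\begin{enumerate}[(A)]
\item \emph{Analytic implicit function theorem} \cite[\S15]{Dei}. Let $F(a,e)$ be an analytic map between open subsets of real Banach spaces. If $F(a_0,e_0)=0$ and $D_aF(a_0,e_0)$ is bijective, then near $(a_0,e_0)$ the zero set of $F$ is the graph of an analytic map $a=a(e)$.
\item \emph{Real analytic sets} \cite{Loj,BM}. Let $g\not\equiv0$ be analytic near $0\in\R^2$. For every sufficiently small open disc $D$ centered at $0$, the zero set of $g$ in $D\setminus\{0\}$ has finitely many connected components, called \emph{half-branches}. Each is a regular analytic curve $\Gamma$ with $\overline\Gamma\cap D=\Gamma\cup\{0\}$. In any dimension, the connected components of a semianalytic set are semianalytic.
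\item \emph{Turning tangents and index} \cite{Hop}, \cite[\S4-5]{dC}, \cite[Ch.~VII]{Har}. Along a piecewise smooth regular Jordan curve without cusps, the variation of the tangent angle on the smooth pieces plus the sum of the exterior angles is $\pm2\pi$. If a continuous planar vector field has no zero on or inside a Jordan curve, then its argument has zero net variation along the curve.
\end{enumerate}

\section{An analytic substitute for the normal form}\label{sec:reduction}

Fix $\xi\in\mathcal H^3$. After dividing $\xi$ by $|b|$, making a linear change of coordinates and renaming $c$, we may assume that its linear part is $A(w,z)=(iw,cz)$. Put $J(w,z)=(iw,0)$, so that $R_\theta=e^{\theta J}$ commutes with $A$. We call a function $f$ \emph{symmetric} if $f\circ R_\theta=f$ for all $\theta$.

\begin{proposition}\label{prop:reduction}
There are a germ of analytic diffeomorphism $H(p)=p+O(|p|^2)$ and germs of symmetric real analytic functions $\omega,\alpha,\beta$, with $\omega(0)=1$ and $\beta(p)=cz+O(|p|^2)$, such that
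\begin{equation}\label{eq:reduction}
\xi(H(p))=\omega(p)\,DH(p)Jp+N(p),\qquad\text{where } N(p)=(\alpha(p)w,\beta(p)).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an equation for loops.} Let $E^k$ be the Banach space of $2\pi$-periodic maps $\R\to\R^3$ of class $C^k$. Given $p\in\R^3$ near $0$ and $\lambda\in\R$ near $1$, we look for a small pair $(u,n)\in E^1\times\R^3$ such that
\begin{equation}\label{eq:loop}
\xi(u(\theta))-\lambda u'(\theta)-R_\theta n=0,\qquad
\Pi u:=\frac1{2\pi}\int_0^{2\pi}R_{-\theta}u(\theta)\,d\theta=p .
\end{equation}
This is an analytic equation with values in $E^0\times\R^3$. Indeed, continuous periodic functions form a Banach algebra, so the Taylor series of $\xi$ gives a normally convergent expansion of $u\mapsto\xi\circ u$ near $0$. For $p=0$ and any $\lambda$ we have the solution $(u,n)=(0,0)$, at which the derivative with respect to $(u,n)$ is
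$$
T_\lambda(u,n)=(Au-\lambda u'-R_\theta n,\ \Pi u).
$$

We claim that $T_1:E^1\times\R^3\to E^0\times\R^3$ is bijective. Write $u(\theta)=R_\theta v(\theta)$ and denote mean values by brackets. Then
$$
T_1(u,n)=\big(R_\theta((A-J)v-v'-n),\ [v]\big),\qquad A-J=\mathrm{diag}(0,0,c).
$$
So we must solve three scalar problems of the form
$$
\kappa v-v'-\nu=f,\qquad [v]=\mu,\qquad \kappa\in\{0,c\},
$$
for a periodic function $v$ and a number $\nu$. Taking means gives $\nu=\kappa\mu-[f]$. It remains to find $v_0=v-\mu$ of mean zero with $\kappa v_0-v_0'=f-[f]$. If $\kappa=0$, then $v_0$ is the primitive of $[f]-f$ of mean zero. If $\kappa\neq0$, the equation has a unique periodic solution because $e^{2\pi\kappa}\neq1$, and its mean is automatically zero. This proves the claim.

By (A), system \eqref{eq:loop} has a unique small solution $(u_{p,\lambda},n(p,\lambda))$. It is analytic in $(p,\lambda)$ and vanishes for $p=0$. For $\lambda$ near $1$, the operator $T_\lambda$ is still invertible, and it sends $(R_\theta p,(A-\lambda J)p)$ to $(0,p)$. Hence
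\begin{equation}\label{eq:linear}
u_{p,\lambda}(\theta)=R_\theta p+O(|p|^2),\qquad n(p,\lambda)=(A-\lambda J)p+O(|p|^2).
\end{equation}
If $(u,n)$ solves \eqref{eq:loop} for $p$, then $(u(\cdot+s),R_sn)$ solves it for $R_sp$ and has the same norm. By uniqueness,
\begin{equation}\label{eq:symmetry}
u_{R_sp,\lambda}(\theta)=u_{p,\lambda}(\theta+s),\qquad n(R_sp,\lambda)=R_s\,n(p,\lambda).
\end{equation}

\emph{Step 2: choice of the frequency.} Write $n=(n_1,n_2)\in\mathbb C\times\R$ and expand in powers of $w,\bar w,z,\lambda-1$. By \eqref{eq:symmetry}, $n_2$ is symmetric in $p$, and $w^k\bar w^l$ can occur in $n_1$ only if $k=l+1$. Thus $n_1=w\,m(p,\lambda)$, where $m$ is complex valued, analytic and symmetric in $p$. By \eqref{eq:linear}, $m(0,\lambda)=i(1-\lambda)$. The equation $\operatorname{Im}m(p,\lambda)=0$ therefore has a unique solution $\lambda=\omega(p)$ near $1$. It is analytic and symmetric, and $\omega(0)=1$. Put
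$$
\alpha(p)=m(p,\omega(p))\in\R,\qquad \beta(p)=n_2(p,\omega(p)),\qquad H(p)=u_{p,\omega(p)}(0),
$$
so that $N(p)=n(p,\omega(p))$. The stated expansions of $H$ and $\beta$ follow from \eqref{eq:linear}.

By \eqref{eq:symmetry}, we have $H(R_sp)=u_{p,\omega(p)}(s)$. Differentiating at $s=0$ gives $DH(p)Jp=u'_{p,\omega(p)}(0)$. Now \eqref{eq:reduction} is the first equation of \eqref{eq:loop} at $\theta=0$.
\end{proof}

We call $N$ the \emph{reduced vector field}. Take $\varepsilon$ so small that, on $B_\varepsilon$, the map $H$ is a diffeomorphism onto its image, \eqref{eq:reduction} holds, $\omega>0$ and $\|DH(p)^{-1}-\Id\|\le\frac12$. Put $X=H^*\xi$ and $Z=\{p\in B_\varepsilon:N(p)=0\}$. The set $Z$ is analytic and rotation-invariant, it contains $0$, and
\begin{equation}\label{eq:X}
X(p)=\omega(p)Jp+DH(p)^{-1}N(p).
\end{equation}

\begin{corollary}\label{cor:acute}
The vector field $X$ has the following properties.
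\begin{enumerate}[(1)]
\item Its trajectory through a point $p\in Z$ is $t\mapsto R_{\omega(p)t}\,p$. In particular, a trajectory that meets $Z$ is contained in $Z$.
\item $\langle X,N\rangle>0$ on $B_\varepsilon\setminus Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Along the curve in (1), $N$ vanishes and $\omega$ is constant, so it is a trajectory by \eqref{eq:X}. Since $\alpha$ is real, $N(p)$ is orthogonal to $Jp$. Hence $\langle X,N\rangle=\langle (DH)^{-1}N,N\rangle\ge\frac12|N|^2$.
\end{proof}

\begin{remark}
We do not claim that $X$ commutes with the rotations, nor that $L$ is invariant, so there is no conflict with the divergence of normal forms. For instance, the formal axis of $\xi=(iw+z^2,z^2)$ diverges, whereas the construction gives $H=(w+iz^2,z)$, $\omega=1$, $N=(0,z^2)$ and $X=(iw-2iz^3,z^2)$. What matters in \eqref{eq:X} is that the error $X-\omega Jp-N$ is small compared with $N$ at every point, even close to $Z$.
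\end{remark}

\section{Cycles as zeros of the reduced vector field}\label{sec:index}

The aim of this section is to show that $X$ has no small cycles other than those of Corollary~\ref{cor:acute}(1). The restriction of $N$ to the plane $\{w=\rho\in\R\}$ is the planar analytic vector field
$$
\eta(\rho,z)=(\alpha(\rho,z)\rho,\ \beta(\rho,z)),\qquad (\rho,z)\in D_\varepsilon=\{\rho^2+z^2<\varepsilon^2\}.
$$
Let $Z_0\subset D_\varepsilon$ be its zero set. Either $Z_0=D_\varepsilon$ or, by (B) applied to $|\eta|^2$, we may shrink $\varepsilon$ so that $Z_0$ consists of the origin and finitely many half-branches. In both cases, \emph{$Z_0$ is connected and contains the origin}. We fix such an $\varepsilon$, which can be any sufficiently small positive number.

\begin{proposition}\label{prop:cycles}
Every cycle of $X$ in $B_\varepsilon$ is contained in $Z$.
\end{proposition}

The proof needs a lemma on plane curves. A curve is \emph{piecewise smooth} if each compact interval of its domain is a finite union of closed intervals on which the curve is smooth. We write $\sigma'_\pm$ for the one-sided derivatives of such a curve $\sigma$.

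\begin{lemma}\label{lem:index}
Let $\eta$ be a continuous vector field on an open disc $D\subset\R^2$, and let $\sigma:\R\to D$ be a periodic, piecewise smooth curve such that
$$
\langle\sigma'_\pm(t),\eta(\sigma(t))\rangle>0\quad\text{for all }t.
$$
Then $\sigma(\R)$ contains a Jordan curve with a zero of $\eta$ in its interior.
\end{lemma}

\begin{proof}
Near any $t_0$, the function $t\mapsto\langle\sigma(t),\eta(\sigma(t_0))\rangle$ is strictly increasing, so $\sigma$ is locally injective. By periodicity and compactness, the differences $t-s$ with $s<t$ and $\sigma(s)=\sigma(t)$ are bounded away from zero, and their infimum is attained at some pair $t_1<t_2$. Then $\sigma|_{[t_1,t_2]}$ parametrizes a piecewise smooth regular Jordan curve $K$.

Let $\phi$ be a continuous argument of $\eta\circ\sigma$ on $[t_1,t_2]$. On each smooth piece, $\sigma'$ has an argument $\phi+\psi$, where $\psi$ is continuous and $|\psi|<\pi/2$. At each vertex, including the closing point $\sigma(t_2)=\sigma(t_1)$, the jump of $\psi$ lies in $(-\pi,\pi)$. So there is no cusp, and this jump is the exterior angle. In one circuit of $K$, the increments of $\psi$ on the pieces and its jumps add up to zero. The first part of (C) now gives $\phi(t_2)-\phi(t_1)=\pm2\pi$. The interior of $K$ is contained in $D$, and by the second part of (C) it contains a zero of $\eta$.
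\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
Suppose that $\gamma(t)=(w(t),z(t))$ is a periodic solution in $B_\varepsilon$ which is not contained in $Z$. By Corollary~\ref{cor:acute}(1), it does not meet $Z$. Consider its projection
$$
\sigma(t)=(\rho(t),z(t))\in D_\varepsilon\setminus Z_0,\qquad \rho(t)=|w(t)|\ge0 .
$$
This curve is piecewise smooth, even if $\gamma$ meets $L$. Indeed, $w(t)$ is analytic. Unless it vanishes identically, near any of its zeros $t_0$ we have $w(t)=(t-t_0)^kh(t)$ with $h(t_0)\neq0$, and $\rho(t)=|t-t_0|^k|h(t)|$ is smooth up to $t_0$ on each side.

Differentiating $\rho^2=w\bar w$ gives $\rho\rho'_\pm=\operatorname{Re}(\bar ww')$. Since $\alpha$ and $\beta$ are symmetric, we obtain for all $t$
$$
\langle\sigma'_\pm,\eta(\sigma)\rangle
=\alpha(\gamma)\operatorname{Re}(\bar ww')+\beta(\gamma)z'
=\langle X(\gamma),N(\gamma)\rangle>0,
$$
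by Corollary~\ref{cor:acute}(2). Lemma~\ref{lem:index} provides a Jordan curve $K\subset\sigma(\R)$ with a point of $Z_0$ in its interior.

On the other hand, $K$ lies in $\{\rho\ge0\}$ and avoids the origin, so it does not meet the half-line $\{\rho\le0,\ z=0\}$. The origin is therefore exterior to $K$. Thus the connected set $Z_0$ has points on both sides of $K$ without meeting $K$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the objects constructed above and put $U=H(B_\varepsilon)$.

\begin{proof}[Proof of Theorem~\ref{th:round}]
By Corollary~\ref{cor:acute}(1) and the inequality $\omega>0$, the points of $Z\cap L$ are singular and the parallels in $Z$ are cycles. These trajectories fill $Z$. Outside $Z$ there is no singular point, by Corollary~\ref{cor:acute}(2), and no point of a cycle, by Proposition~\ref{prop:cycles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:Dulac}]
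Choose $\varepsilon$ so that, in addition, $0$ is the only singular point of $X$ in $B_\varepsilon$. Then $Z\cap L=\{0\}$. Hence $\eta\not\equiv0$, and no half-branch of $Z_0$ meets $\{\rho=0\}$. Let $\Gamma_1,\dots,\Gamma_r$, with $r\geq0$, be the half-branches contained in $\{\rho>0\}$, and set
$$
\Sigma_j=\{(w,z):(|w|,z)\in\Gamma_j\},\qquad S_j=H(\Sigma_j).
$$
In cylindrical coordinates, $\Sigma_j$ is $\SSS^1\times\Gamma_j$. It is thus a connected regular analytic surface, and its closure in $B_\varepsilon$ is $\Sigma_j\cup\{0\}$. The $\Sigma_j$ are the connected components of $Z\setminus\{0\}$, so they are pairwise disjoint and, by (B), semianalytic, hence subanalytic. They are invariant because they are unions of cycles. The analytic diffeomorphism $H$ carries all these properties over to the surfaces $S_j$ in $U$.

The sets $V=H(B_\delta)$, $0<\delta\le\varepsilon$, form a basis of neighborhoods of $0$. A parallel that meets $B_\delta$ is contained in $B_\delta$, so Theorem~\ref{th:round} gives
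$$
\CC_V(\xi)=H\big((Z\setminus\{0\})\cap B_\delta\big)=(S_1\cup\dots\cup S_r)\cap V .
$$
This is (i) if $r=0$ and (ii) if $r\geq1$. The two statements exclude each other, since (ii) forces $\emptyset\ne\CC_V(\xi)\subset\CC_U(\xi)$. Finally, each parallel of $\Sigma_j$ is a limit of other parallels of $\Sigma_j$, so $U$ contains no limit cycle.
\end{proof}

\begin{remark}
If $c\neq0$, then $\beta=cz+O(|p|^2)$ defines near $0$ a regular analytic surface of revolution, transverse to $L$, which contains $Z$. Hence $r\le1$, and if $r=1$ then $S_1\cup\{0\}$ is regular at the origin. This recovers the three-dimensional case of \cite{Aul}.
\end{remark}

\begin{remark}
If the singularity is not isolated, then $\beta(0,z)\equiv0$ and $L\cap B_\varepsilon\subset Z$. When $N\not\equiv0$, the two halves of the axis are half-branches of $Z_0$, and the proof above applies to the remaining ones. When $N\equiv0$, we have $X(p)=\omega(p)Jp$, and the cycles fill the complement of the curve of singular points. This is a three-dimensional center, as studied by Garc\'ia and Valls \cite{GV}. We claim no priority for this alternative; see also \cite{MV}.
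\end{remark}

\end{document}
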